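\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ii{{\rm i}}
\def\cM{{\mathcal M}}
\def\cK{{\mathcal K}}
\def\cQ{{\mathcal Q}}
\def\Res{{\rm Res}}
\def\ord{{\rm ord}}
\def\Sym{{\rm Sym}}
\def\Pic{{\rm Pic}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On a Torelli theorem for weight one Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a general Fuchsian group of genus $g$ with at least
$\sqrt{24g}+9$ cusps, all of them regular, is determined by the constant
terms of its weight one Eisenstein series. We also find the dimension of the
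span of their Wronskians for a general group of every type.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma\subset Sl_2(\RR)$ be a torsion-free lattice whose parabolic
elements have trace $2$. Its number of cusps is even. We denote this number by
$2m$, assume $m\geq 2$, and say that $\Gamma$ has type $(g,m)$, where $g$ is
the genus. The forms of weight one for $\Gamma$, taken modulo cusp forms, make
up a space of dimension $m$. The Wronskian of two forms of weight one lies in
the space of cusp forms of weight four, which has dimension $3g-3+2m$.

For $\Gamma=\Gamma_1(l)$, Borisov \cite{Borisov} proved that the Wronskians
of certain Eisenstein series $s_a$ of weight one have the same span as the
Hecke eigenforms $f$ with $L(f,2)\neq 0$. The analogous result for products is
due to Borisov and Gunnells \cite{BG}. If $l\geq 5$ is prime, there are
exactly as many Wronskians as eigenforms, so vanishing central values are
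counted by the linear relations among Wronskians. Two problems are raised in
\cite{Borisov}: to find the reason behind these theorems, and to bound the
number of vanishing central values.

In this paper we let the group vary. The constant terms of the weight one
forms fill a Lagrangian subspace $\Phi(\Gamma)\subset\CC^{2m}$, which plays
the role of the scattering matrix at the center of symmetry. This gives a
period map $\Phi$ from the moduli space of groups to the orthogonal
Grassmannian, and the Wronskian is its codifferential. Eigenforms of positive
analytic rank thus account for the ramification of a period map. Our main
result describes this map at a general point.

\smallskip
\noindent
{\bf Theorem \ref{main}.}
Let $g\geq 0$ and $m\geq 2$.
\begin{enumerate}
\item A general group of type $(g,m)$ has no cusp forms of weight one. The
products and the Wronskians of its weight one forms span spaces of dimensions
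$$
\min\Big\{\binom{m+1}2,\;g-1+2m\Big\}\quad{\rm and}\quad
\min\Big\{\binom m2,\;3g-3+2m\Big\},
$$
except that for $(g,m)=(2,6)$ the second number is $14$ instead of $15$.
\item For $(g,m)\neq(2,6)$, the map $\Phi$ is generically finite if and only
if $6g\leq (m-2)(m-3)$, and it is dominant if and only if
$6g\geq (m-2)(m-3)$. For $(g,m)=(2,6)$ it is neither.
\item If $m\geq 5$ and $6g<(m-3)(m-4)$, then $\Phi$ is injective on a dense
Zariski open set.
\end{enumerate}

\smallskip

By the second statement, the bound on $m$ in the third one is within a small
additive constant of the best possible. The groups $\Gamma_1(p)$ lie exactly
on the threshold $6g=(m-2)(m-3)$, and the exceptional type is that of
$\Gamma_1(13)$.

We stress that this falls short of the second problem of \cite{Borisov}.
We prove that the Wronskians form a basis for a general deformation of
$\Gamma_1(p)$ when $p\neq 13$. For $\Gamma_1(p)$ itself we obtain only a
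geometric interpretation of the number of vanishing central values, and no new
numerical bound.

The proof starts from a sphere, to which we attach $g$ thin handles.
Relations among Wronskians on the sphere are the same as plane curves of degree
$m-4$. We show in Section \ref{sec.handles} that each handle forces such a
curve to have a singular point, so that the rank can be read off in Section
\ref{sec.rank} from the classical count of conditions imposed by double
points. That count has two exceptions. One of them survives, and we remove the
other by a separate argument in genus four. In Section \ref{sec.torelli} we
view the relations among Wronskians as a system of differential equations and
show that it has a unique nondegenerate solution through a given cusp. This
recovers the curve.

Several of these ideas have been used before. In algebraic geometry the
Wronskian is called the Gaussian map. Nagaraj \cite{Nagaraj} expressed through
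it the tangent spaces to loci of theta characteristics with many sections, and
Proposition \ref{codiff} is a version of his calculation. The ranks of such
maps were studied by Farkas \cite{Farkas} and Benzo \cite{Benzo}. The subspace
$\Phi(\Gamma)$ occurs among the periods of super Riemann surfaces with Ramond
punctures, see \cite{Witten}. The passage from the symmetric square of a
general curve to multiple points in the plane is due to Ciliberto and
Kouvidakis \cite{CK}, see also \cite{Ross}. The deduction of generic
injectivity from first order data follows Cox, Donagi and Tu \cite{CDT}.
Finally, the principle that $L$-values govern deformations of a congruence
group goes back to Phillips and Sarnak \cite{PS}.

Some questions are left open. We do not know whether $\Phi$ is generically
injective for $(m-3)(m-4)\leq 6g<(m-2)(m-3)$, or what its degree is on the
threshold. It would be most interesting to estimate the multiplicity of the
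ramification divisor at $\Gamma_1(p)$, in view of Corollary \ref{hecke}.

{\bf Notations.} Curves are compact connected Riemann surfaces, and $K$ is the
canonical bundle. For functions of one variable we put $W(f,h)=fh'-f'h$. The
word ``general'' refers to a dense Zariski open set. We denote by $P_d$ the
space of polynomials of degree at most $d$ in two variables, with $P_d=0$ for
$d<0$.

\section{Modular forms of weight one}\label{sec.spin}
In this section we replace groups by curves with a line bundle.

\begin{definition}
A \emph{spin curve} of type $(g,m)$ consists of a curve $X$ of genus $g$,
distinct points $c_1,\ldots,c_{2m}$ with sum $C$, a line bundle $L$ with an
isomorphism $L^2\cong K(C)$, and vectors $e_i$ in the fibers $L_{c_i}$ such
that $e_i^2$ has residue $1$. The points $c_i$ are called cusps. We put
$$
M_k=H^0(X,L^k),\qquad S_k=H^0(X,L^k(-C)).
$$
\end{definition}

A group $\Gamma$ as in the introduction gives a spin curve. Here $X$ is the
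compactified quotient of the upper half-plane, $L$ is the bundle of weight one
forms, and the isomorphism sends a weight two form $f$ to $2\pi\ii f\,d\tau$.
One has to order the cusps and choose the signs of the $e_i$. Conversely, let
us uniformize $X\setminus C$. The pullback of $L$ is trivialized by a square
root of $2\pi\ii\,d\tau$, and the action of the fundamental group on this
pullback lifts the group to $Sl_2(\RR)$. The vectors $e_i$ extend to local
square roots of $dq/q$, so the parabolic elements have trace $2$. The spaces
$M_k$ and $S_k$ are then the usual spaces of modular and cusp forms.

We have $\deg L=g-1+m$ and $S_1=H^1(X,L)^*$. By Riemann--Roch,
\begin{equation}\label{dims}
\dim M_1-\dim S_1=m,\quad \dim M_2=g-1+2m,\quad \dim S_4=3g-3+2m.
\end{equation}

Spin curves of type $(g,m)$ form a smooth stack $\cM$, which is finite and
\'etale over the moduli stack of curves of genus $g$ with $2m$ marked points.
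It contains a dense open subset which is a variety. Its cotangent space is
$H^0(X,K^2(C))=S_4$. We denote by $\cM^\circ$ the open subset where $S_1=0$.
The spaces in \eqref{dims} form vector bundles on $\cM^\circ$.

\begin{lemma}\label{oneexample}
Suppose that a Zariski open condition on $\cM$ does not depend on the signs of
the $e_i$. If it holds for one spin curve, then it holds for a general one.
\end{lemma}

\begin{proof}
The moduli stack of pointed curves is connected. If $c_1$ travels along a loop
$\gamma$ in $X$, then $L$ is translated by the half-period $\frac 12\gamma$ of
the Jacobian. All square roots of $K(C)$ are reached in this way. Hence the
changes of signs permute the components of $\cM$ transitively.
\end{proof}

Multiplication and the Wronskian give linear maps
$$
\Sym^2M_1\to M_2,\qquad W:\Lambda^2M_1\to H^0(X,L^2\otimes K)=S_4.
$$
We denote their kernels by $\cQ$ and $\cK$. It is convenient to think of an
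element of $M_1\otimes M_1$ as a section $\beta(x,y)$ of $L\boxtimes L$ on
$X\times X$. Then $\cQ$ consists of the symmetric sections that vanish on the
diagonal. The Wronskian of a skew-symmetric section is its normal derivative
along the diagonal. Since a skew-symmetric section vanishes there to odd
order, $\cK$ consists of those which vanish to order at least three.

\section{The period map}\label{sec.period}
For $s\in M_1$ we write $s(c_i)=\sigma_ie_i$ and call
$(\sigma_1,\ldots,\sigma_{2m})$ the vector of constant terms of $s$. Let
$\langle~,~\rangle$ be the standard symmetric bilinear form on $\CC^{2m}$. Its
value on the constant terms of $s$ and $\tilde s$ is the sum of the residues
of $s\tilde s$, which is zero. By \eqref{dims}, the constant terms fill an
isotropic subspace of dimension $m$.

\begin{definition}
Let $OG$ be the variety of all $m$-dimensional isotropic subspaces of
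$\CC^{2m}$. The \emph{period map} $\Phi:\cM^\circ\to OG$ sends a spin curve to
its space of constant terms.
\end{definition}

This map is algebraic, and it commutes with the changes of signs, which also
interchange the two components of $OG$. The cotangent space to $OG$ at $V$ is
$\Lambda^2V$. On $\cM^\circ$ we identify $V$ with $M_1$.

\begin{proposition}\label{codiff}
The codifferential of $\Phi$ is a nonzero constant multiple of
$W:\Lambda^2M_1\to S_4$.
\end{proposition}

\begin{proof}
Take a disc in $X\setminus C$ with a coordinate $z$, and a vector field
$\xi(z)\partial_z$ with a pole at the center. Cut out a smaller disc and glue
it back by $w=z+\varepsilon\xi(z)$, identifying the bundles by
$\sqrt{dw}=\sqrt{1+\varepsilon\xi'}\sqrt{dz}$. The resulting tangent vector to
$\cM$ pairs with $h\in S_4$ by $\Res(\xi h)$, up to a universal constant. Such
vectors span the tangent space.

Let $s_\varepsilon$ be a family of weight one forms on the deformed curves.
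Inside the disc it equals $f_\varepsilon(w)\sqrt{dw}$ with $f_\varepsilon$
holomorphic. Its derivative $\dot s$ at $\varepsilon=0$ is a section of $L$
outside the smaller disc, and on the overlap
$$
\dot s=\Big(\dot f+\xi f'+\frac 12\xi'f\Big)\sqrt{dz}.
$$
For $\tilde s=\tilde f\sqrt{dz}\in M_1$ we apply the residue theorem to
$\dot s\tilde s$ on the exterior of the disc. Integration by parts gives
$$
\langle\dot s,\tilde s\rangle
=-\Res\Big(\xi f'\tilde f+\frac 12\xi'f\tilde f\Big)dz
=\frac 12\Res\big(\xi\,W(f,\tilde f)\big)dz.
$$
The left hand side is the value of the derivative of $\Phi$ on
$s\wedge\tilde s$.
\end{proof}

\section{Attaching handles}\label{sec.handles}
The purpose of this section is to find what happens to $\cQ$ and $\cK$ when
the genus goes up.

Let $X$ be a spin curve with $S_1=0$, and let $x_1,y_1,\ldots,x_h,y_h$ be
distinct points of $X\setminus C$. Choose disjoint closed coordinate discs
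$|u_j|\leq 1$ and $|v_j|\leq 1$ in $X\setminus C$, centered at $x_j$ and
$y_j$. Choose generators $\sqrt{du_j}$ and $\sqrt{dv_j}$ of $L$ on them. For
$0<|t|<\frac 12$ we remove the discs $|u_j|\leq|t|^2$ and $|v_j|\leq|t|^2$,
and glue the remaining annuli by
$$
u_jv_j=t^2,\qquad \sqrt{dv_j}=\ii\,t\,u_j^{-1}\sqrt{du_j}.
$$
The result is a spin curve $X_t$ with the same cusps, whose genus is larger by
$h$. We drop the index $j$ when we deal with one handle. On that handle, the
Laurent expansion of $s\in M_1(X_t)$ can be written uniquely as
\begin{equation}\label{neck}
s=a(u)\sqrt{du}+b(v)\sqrt{dv}
=\Big(\sum_{n\geq0}a_nu^n+\ii\sum_{r\geq0}t^{2r+1}b_ru^{-r-1}\Big)\sqrt{du}.
\end{equation}

\begin{lemma}\label{converge}
For small $t$ we have $S_1(X_t)=0$, and there are isomorphisms
$M_1(X)\to M_1(X_t)$, $s\mapsto s_t$, with the following properties. As
$t\to0$, the section $s_t$ tends to $s$ uniformly on compact subsets of
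$X\setminus\{x_1,\ldots,y_h\}$. Its coefficients $a_n$ and $b_r$ are bounded
uniformly in $n$, $r$, $t$, and they tend to the Taylor coefficients of $s$ at
$x_j$ and $y_j$.
\end{lemma}

\begin{proof}
Fix a metric on $L$. Let $\|s\|$ be the maximum of $|s|$ on the complement of
the discs $|u_j|<\frac 12$, $|v_j|<\frac 12$, which is a subset of both $X$
and $X_t$. Cauchy's estimates on the circles $|u|=1$ and $|v|=1$ bound $a_n$
and $b_r$ by a constant times $\|s\|$.

Take a sequence of sections of norm one with $t\to0$. By \eqref{neck} it is
bounded on compact sets away from the $x_j$ and $y_j$, so a subsequence
converges there. The second sum in \eqref{neck} tends to zero for a fixed
$u\neq0$. Hence the limit is holomorphic at $x_j$, with Taylor coefficients
$\lim a_n$, and the same applies at $y_j$. Thus the limit is an element of
$M_1(X)$ of norm one.

Since $S_1(X)=0$, we can choose $m$ cusps such that the constant terms at them
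give an isomorphism $M_1(X)\to\CC^m$. By the previous paragraph, for small $t$
the same map on $M_1(X_t)$ is injective, with a uniform lower bound. By
\eqref{dims} it is bijective and $S_1(X_t)=0$. Define $s_t$ as the section
with the same $m$ constant terms as $s$. These sections are bounded, and $s$
is their only possible limit.
\end{proof}

We use these isomorphisms to identify $M_1(X_t)$ with $M_1(X)$.

\begin{proposition}\label{limit}
Consider a sequence $t\to0$ and tensors $\beta_t\to\beta$.
\begin{enumerate}
\item If $\beta_t\in\cQ(X_t)$, then $\beta\in\cQ(X)$ and $\beta$ vanishes at
every point $(x_j,y_j)$.
\item If $\beta_t\in\cK(X_t)$, then $\beta\in\cK(X)$ and $\beta$ vanishes at
every point $(x_j,y_j)$ together with both of its partial derivatives.
\end{enumerate}
\end{proposition}

\begin{proof}
The inclusions $\beta\in\cQ(X)$ and $\beta\in\cK(X)$ follow from the
convergence on compact sets. Write
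$\beta_t=\sum_{k,l}\beta_{kl}\,s_k\otimes s_l$ in a basis of $M_1$. Let
$a_{k,n}$ and $b_{k,r}$ be the coefficients \eqref{neck} of $s_k$ on the
$j$-th handle, and put
$$
B_{nr}=\sum_{k,l}\beta_{kl}\,a_{k,n}b_{l,r}.
$$
By Lemma \ref{converge}, these numbers are uniformly bounded and tend to the
Taylor coefficients of $\beta$ at $(x_j,y_j)$. Let $s_k=f_k(u)\sqrt{du}$.

In the symmetric case $\sum\beta_{kl}f_kf_l=0$. The coefficient of $u^{-1}$ in
this sum is $2\ii\sum_rt^{2r+1}B_{rr}$, so $B_{00}=O(t^2)$.

In the skew-symmetric case $\sum\beta_{kl}f_kf_l'=0$. The terms that involve
only the $a$'s contribute nonnegative powers of $u$. The terms that involve
only the $b$'s contribute powers $u^{-r-r'-3}$, and the one with $r=r'=0$
vanishes by skew-symmetry. The mixed terms add up to
$$
-\ii\sum_{n,r\geq0}(n+r+1)\,t^{2r+1}B_{nr}\,u^{n-r-2}.
$$
Therefore only the mixed terms contribute to $u^{-2}$, $u^{-1}$ and $u^{-3}$.
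These three coefficients give
$$
tB_{00}=O(t^3),\qquad 2tB_{10}=O(t^3),\qquad 2t^3B_{01}=O(t^5).
$$
Hence $B_{00}$, $B_{10}$ and $B_{01}$ tend to zero.
\end{proof}

\section{The rank of the Wronskian map}\label{sec.rank}
We first apply Proposition \ref{limit} to $X=\PP^1$, with all the chosen
points in $\CC$. Here $L={\mathcal O}(m-1)$, so $S_1=0$ and $M_1$ is the space
of polynomials of degree less than $m$. The description at the end of Section
\ref{sec.spin} gives
\begin{equation}\label{sphere}
\begin{array}{l}
\cQ(\PP^1)=\{(x-y)^2F(x+y,xy):~F\in P_{m-3}\},\\[2pt]
\cK(\PP^1)=\{(x-y)^3F(x+y,xy):~F\in P_{m-4}\}.
\end{array}
\end{equation}
Put $p_j=(x_j+y_j,x_jy_j)$ for $j=1,\ldots,g$. These can be taken to be
general points of the plane. The map $(x,y)\mapsto(x+y,xy)$ is a local
isomorphism away from the diagonal. Thus the conditions of Proposition
\ref{limit} say that $F$ vanishes at $p_j$ in the first case, and is singular
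at $p_j$ in the second.

Let $I_d\subset P_d$ be the space of polynomials that vanish at
$p_1,\ldots,p_g$ together with their first derivatives. We need the following
classical result, which is the planar case of the Alexander--Hirschowitz
theorem, see \cite{AH} and \cite{BO}.

\begin{theorem}\label{AHthm}
For $d\geq0$ and general $p_1,\ldots,p_g$ we have
$$
\dim I_d=\max\Big\{0,\binom{d+2}2-3g\Big\},
$$
unless $(d,g)$ is $(2,2)$ or $(4,5)$. In these two cases $\dim I_d=1$.
\end{theorem}

\begin{proposition}\label{rank}
For a general spin curve of type $(g,m)$ we have $S_1=0$, and the
multiplication map has maximal rank. The map $W$ has maximal rank if
$(g,m)\neq(2,6),(5,8)$. For these two types $\dim\cK\leq1$.
\end{proposition}

\begin{proof}
Attach $g$ handles to $\PP^1$ at general points. By Lemma \ref{converge},
Proposition \ref{limit} and compactness of Grassmannians, for small $t$ we
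have $S_1(X_t)=0$ and
$$
\dim\cQ(X_t)\leq\max\Big\{0,\binom{m-1}2-g\Big\},\qquad
\dim\cK(X_t)\leq\dim I_{m-4}.
$$
On the other hand, \eqref{dims} gives
$$
\dim\Sym^2M_1-\dim M_2=\binom{m-1}2-g,
$$
$$
\dim\Lambda^2M_1-\dim S_4=\binom{m-2}2-3g.
$$
It remains to apply Theorem \ref{AHthm} and Lemma \ref{oneexample}.
\end{proof}

In each of the two remaining cases $W$ is a map between spaces of equal
dimension. We treat them by constructing elements of $\cK$ from pencils. If a
line bundle $N$ has $h^0(N)=2$, with a basis $a,b$ of sections, we put
$$
\delta_N(x,y)=a(x)b(y)-b(x)a(y).
$$
This section is skew-symmetric. For $x\neq y$ it vanishes exactly when
$N(-x-y)$ has a nonzero section. If $L\cong N_1\otimes N_2\otimes N_3$ with
three such bundles, then $\delta_{N_1}\delta_{N_2}\delta_{N_3}$ is a nonzero
element of $\cK$.

\begin{proposition}\label{two}
Every spin curve of type $(2,6)$ has $\cK\neq0$. For a general one, the rank
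of $W$ is $14$.
\end{proposition}

\begin{proof}
The bundle $N=L\otimes K^{-2}$ has degree $3$, so $h^0(N)=2$ and
$\delta_K^2\delta_N\in\cK$. Now use Proposition \ref{rank}.
\end{proof}

\begin{proposition}\label{five}
For a general spin curve of type $(5,8)$, the map $W$ is an isomorphism.
\end{proposition}

\begin{proof}
We attach one handle to a general spin curve $X$ of type $(4,8)$. By
Proposition \ref{rank}, $\dim\cK(X)=3$. Every bundle $L$ of degree $11$ on a
curve of genus four occurs in some spin curve, because $L^2\otimes K^{-1}$ is
very ample. So the pair $(X,L)$ is general. In particular, $X$ lies on a smooth
quadric, whose rulings give two distinct pencils $A_1$, $A_2$ of degree three.

The bundles $N_{ij}=L\otimes A_i^{-1}\otimes A_j^{-1}$ have degree five and
$h^0=2$. This gives elements
$\beta_{ij}=\delta_{A_i}\delta_{A_j}\delta_{N_{ij}}$ of $\cK(X)$. We claim that
the rational functions
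$$
\phi=\frac{\beta_{11}}{\beta_{12}}
=\frac{\delta_{A_1}\delta_{N_{11}}}{\delta_{A_2}\delta_{N_{12}}},\qquad
\psi=\frac{\beta_{11}\beta_{22}}{\beta_{12}^2}
=\frac{\delta_{N_{11}}\delta_{N_{22}}}{\delta_{N_{12}}^2}
$$
on $X\times X$ are algebraically independent.

Let $D$ be an irreducible component of the curve $\delta_{A_1}=0$, other than
the diagonal. The section $\delta_{A_2}$ is not identically zero on $D$, since
the two pencils embed $X$ in the quadric. For general $L$ the same is true of
the $\delta_{N_{ij}}$. So $\phi$ vanishes on $D$, while $\psi$ restricts to a
nonzero rational function. If $\psi$ were algebraic over $\CC(\phi)$, this
restriction would be constant. Thus it suffices to find a zero of $\psi$ on
$D$.

Let $\Theta\subset\Pic^3(X)$ be the theta divisor. Consider the pairs
$(L,(x,y))$ with $(x,y)\in D$ and $N_{11}(-x-y)\in\Theta$. They form an
irreducible variety isomorphic to $\Theta\times D$, of dimension four. It maps
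onto $\Pic^{11}(X)$, because $\Theta$ is ample and the image of $D$ in
$\Pic^2(X)$ is a curve. Each of the conditions $x=y$ and
$N_{12}(-x-y)\in\Theta$ defines a proper closed subset. For the second one, we
use that $\Theta$ is not invariant under translation by
$A_1\otimes A_2^{-1}$. Hence for general $L$ there is a point of $D$ at which
$\delta_{N_{11}}$ vanishes and $\delta_{N_{12}}$ does not. This proves the
claim.

It follows that $\beta_{11},\beta_{12},\beta_{22}$ form a basis of $\cK(X)$
and define a dominant rational map from $X\times X$ to $\PP^2$. Choose a point
$(x_1,y_1)$, off the diagonal and away from the cusps, at which
$\beta_{12}\neq0$ and this map is a local isomorphism. No nonzero element of
$\cK(X)$ vanishes at this point together with its derivatives. By Proposition
\ref{limit}, $\cK(X_t)=0$ for small $t$. We conclude by Lemma
\ref{oneexample}.
\end{proof}

\section{Recovering the curve}\label{sec.torelli}
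We now show that the space $\cK$ determines the spin curve. Throughout this
section $m\geq5$. We write $V=M_1$, and $V_i$ for the subspace of sections that
vanish at $c_1$ to order at least $i$. Let
$$
\kappa:\cK\to V,\qquad \beta\mapsto\beta(c_1,\cdot)
$$
be the contraction with the first constant term. Since $\beta$ vanishes to
order three along the diagonal, the image of $\kappa$ lies in $V_3$.

\begin{definition}\label{good}
A spin curve is \emph{good} if the following conditions hold.
\begin{itemize}
\item[(a)] $S_1=0$, and $W$ is surjective.
\item[(b)] For each $i$, the bundle $L(-c_i)$ has no base points.
\item[(c)] The orders of vanishing of nonzero elements of $V$ at $c_1$ are
$0,1,\ldots,m-1$.
\item[(d)] The map $\kappa$ has rank $m-3$, so that its image is $V_3$.
\item[(e)] Some element of the kernel of $\kappa$ has a nonzero term of degree
five in its Taylor expansion at $(c_1,c_1)$.
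\end{itemize}
\end{definition}

An element of the kernel of $\kappa$ is divisible by $xy(x-y)^3$ in local
coordinates centered at $c_1$. So it has no terms of degree less than five,
and (e) does not depend on any choices. Each of the five conditions is Zariski
open on the set where the preceding ones hold.

\begin{proposition}\label{goodexist}
If $6g<(m-3)(m-4)$, then a general spin curve of type $(g,m)$ is good.
\end{proposition}

\begin{proof}
By Lemma \ref{oneexample}, it is enough to check the conditions for a sphere
with $g$ general handles and small $t$. We place $c_1$ at $0$. The assumption
means that $3g<\dim P_{m-5}$. In the exceptional cases of Theorem \ref{AHthm}
one has $3g=\dim P_d$, so that theorem gives
$$
I_{m-5}\neq0,\qquad \dim I_{m-4}-\dim I_{m-5}=m-3.
$$
We may assume that some $G\in I_{m-5}$ has $G(0,0)\neq0$. Indeed, this is an
open condition on general points $p_j$, and it can be achieved by translating
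all of them.

Condition (a) was obtained in the proof of Proposition \ref{rank}. Condition
(c) holds on $\PP^1$, and it passes to $X_t$ by Lemma \ref{converge}.

Let $\cK_0$ be the space of sections $(x-y)^3F(x+y,xy)$ with $F\in I_{m-4}$.
It has the same dimension as $\cK(X_t)$, so $\cK(X_t)$ tends to $\cK_0$ by
Proposition \ref{limit}. An element of $\cK_0$ is killed by $\kappa$ exactly
when $F$ is divisible by its second variable $xy$. This variable does not
vanish at the points $p_j$, so the kernel is isomorphic to $I_{m-5}$. Hence
$\kappa$ has rank $m-3$ on $\cK_0$. This gives (d) for small $t$. It also shows
that the kernels of $\kappa$ on $\cK(X_t)$ tend to its kernel on $\cK_0$. The
latter contains $xy(x-y)^3G(x+y,xy)$, which gives (e).

Suppose that (b) fails for a sequence $t\to0$, with base points $q_t$ for a
fixed cusp $c_i$. After passing to a subsequence, there are two cases. If $q_t$
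tends to a point different from all $x_j$ and $y_j$, the limit is a base point
of $L(-c_i)$ on $\PP^1$, which is impossible. Otherwise $q_t$ lies on one
handle, and both of its coordinates $u$ and $v$ tend to zero. We may assume
that the ratio $(1:\ii tu^{-1})$ tends to some $(\lambda:\mu)\in\PP^1$. Then
\eqref{neck} gives $\lambda s(x_j)+\mu s(y_j)=0$, in the chosen
trivializations, for all sections $s$ on $\PP^1$ that vanish at $c_i$. This is
again impossible, since polynomials of degree less than $m$ take arbitrary
values at three points.
\end{proof}

We come to the key step of the proof of the Torelli theorem.

\begin{proposition}\label{variational}
Let $X$ and $X'$ be good spin curves with the same period point
$V\subset\CC^{2m}$ and the same subspace $\cK\subset\Lambda^2V$. Then $X$ and
$X'$ are isomorphic.
\end{proposition}

\begin{proof}
We start with a normal form for $\cK$, which is computed on $X$. By (c) there
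is a basis $s_0,\ldots,s_{m-1}$ of $V$ such that $z=s_1/s_0$ is a local
coordinate at $c_1$ and
$$
f_i:=s_i/s_0=z^i+O(z^{i+1}).
$$
Write $\beta\in\cK$ as $\sum_{a<b}\beta_{ab}\,s_a\wedge s_b$. Since
$W(z^a,z^b)=(b-a)z^{a+b-1}$, the terms of $\beta$ with the smallest $a+b$
satisfy $\sum(b-a)\beta_{ab}=0$. Thus
\begin{equation}\label{low}
\beta_{01}=\beta_{02}=0,\qquad \beta_{12}=-3\beta_{03},\qquad
\beta_{13}=-2\beta_{04}~{\rm ~if~}~\beta_{03}=0.
\end{equation}
If all $\beta_{0b}$ vanish, we also get $\beta_{23}=-3\beta_{14}$. By (d) and
(e), the space $\cK$ therefore contains elements
\begin{equation}\label{normal}
\begin{array}{l}
\beta_3=s_0\wedge s_3-3\,s_1\wedge s_2+[4],\\
\beta_4=s_0\wedge s_4-2\,s_1\wedge s_3+[5],\\
\beta_i=s_0\wedge s_i+[5]\qquad(5\leq i<m),\\
\beta_*=s_1\wedge s_4-3\,s_2\wedge s_3+[6].
\end{array}
\end{equation}
Here $[n]$ stands for a linear combination of the $s_a\wedge s_b$ with
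$1\leq a<b$ and $a+b\geq n$.

Next we check that the subspaces $V_1,\ldots,V_5$ are the same for both curves,
by describing them in terms of $V$ and $\cK$ alone. The subspace $V_1$ and the
map $\kappa$ are defined by the first coordinate on $\CC^{2m}$, and
$V_3=\kappa(\cK)$. Let $\cK'$ be the kernel of $\cK\to\Lambda^2(V/V_3)$. By
\eqref{low} it is given by $\beta_{03}=0$, so $V_4=\kappa(\cK')$. The image of
the kernel of $\kappa$ in $\Lambda^2(V/V_4)$ is the line spanned by
$s_2\wedge s_3$, and this line determines $V_2$. Finally, an element of $\cK'$
maps into this line if and only if $\beta_{04}=0$. Applying $\kappa$ to such
elements, we get $V_5$.

Consequently, $z=s_1/s_0$ is a local coordinate at the first cusp of $X'$ as
well. Let $h_i(z)$ be the expansion of $s_i/s_0$ on $X'$, and put
$w_i=\min\{i,5\}$. Then $h_0=1$ and $h_1=z$, and both $f_i$ and $h_i$ are
$O(z^{w_i})$. For $i=2,3,4$ we have $h_i=\alpha_iz^i+O(z^{i+1})$ with
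$\alpha_i\neq0$. Every $\beta\in\cK$ gives a differential equation
$$
\sum_{a<b}\beta_{ab}W(h_a,h_b)=0,
$$
which is also satisfied by the $f_i$. The lowest terms of the equations for
$\beta_3$, $\beta_4$ and $\beta_*$ read
$$
\alpha_3=\alpha_2,\qquad\alpha_4=\alpha_3,\qquad\alpha_4=\alpha_2\alpha_3.
$$
Hence $\alpha_2=\alpha_3=\alpha_4=1$.

We claim that $h_i=f_i$ for all $i$. Suppose not, and let $r$ be the minimum of
the numbers $\ord(h_i-f_i)-w_i$. Then
\begin{equation}\label{estimate}
W(h_a,h_b)-W(f_a,f_b)=O(z^{w_a+w_b+r-1}).
\end{equation}
The minimum must be attained at one of $i=2,3,4$. Indeed, otherwise
\eqref{estimate} improves by one for $a,b\leq4$. Also, $w_a+w_b\geq6$ whenever
$a\geq1$ and $b\geq5$. For $i\geq5$ the equation for $\beta_i$ then gives
$h_i'-f_i'=O(z^{r+5})$. So $h_i-f_i=O(z^{r+6})$, and the minimum would not be
attained at all.

In particular, $r\geq1$. Let $d_i$ be the coefficient of $z^{r+i}$ in
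$h_i-f_i$ for $i=2,3,4$. These three numbers are not all zero. We subtract the
equations for $f$ from those for $h$. We then take the coefficients of
$z^{r+2}$, $z^{r+3}$ and $z^{r+4}$ for $\beta_3$, $\beta_4$ and $\beta_*$
respectively. By \eqref{estimate}, the terms $[n]$ in \eqref{normal} do not
contribute. Neither do the terms quadratic in $h-f$, because $r\geq1$. We get
$$
\begin{array}{l}
(r+3)d_3-3(r+1)d_2=0,\\
(r+4)d_4-2(r+2)d_3=0,\\
(r+3)d_4-3(r+1)d_3+3(r-1)d_2=0.
\end{array}
$$
After eliminating $d_3$ and $d_4$, the left hand side of the last equation
becomes
$$
\Big(\frac{6(r+1)(r+2)}{r+4}-\frac{9(r+1)^2}{r+3}+3(r-1)\Big)d_2
=-\frac{36\,d_2}{(r+3)(r+4)}.
$$
Thus $d_2=d_3=d_4=0$, and this contradiction proves the claim.

By (b) and (c), the sections in $V$ define a morphism $X\to\PP(V^*)$. It is
unramified at each cusp, and no other point has the same image as a cusp. So it
is birational onto its image. The same applies to $X'$. By the claim, the two
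images share an analytic arc, hence coincide. This gives an isomorphism of the
curves. It lifts to the bundles $L$, since both are pullbacks of
${\mathcal O}(1)$, and the lift induces the identity on $V$.

The image of $c_i$ is given by the $i$-th coordinate on $V\subset\CC^{2m}$.
So the isomorphism matches the cusps, and also the vectors $e_i$. The two
isomorphisms $L^2\cong K(C)$ differ by a constant and agree on $e_1^2$, so they
are equal.
\end{proof}

\section{The Torelli theorem and Hecke eigenforms}
We can now put the pieces together.

\begin{theorem}\label{main}
Let $g\geq 0$ and $m\geq 2$.
\begin{enumerate}
\item A general group of type $(g,m)$ has no cusp forms of weight one. The
products and the Wronskians of its weight one forms span spaces of dimensions
$$
\min\Big\{\binom{m+1}2,\;g-1+2m\Big\}\quad{and}\quad
\min\Big\{\binom m2,\;3g-3+2m\Big\},
$$
except that for $(g,m)=(2,6)$ the second number is $14$ instead of $15$.
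\item For $(g,m)\neq(2,6)$, the map $\Phi$ is generically finite if and only
if $6g\leq (m-2)(m-3)$, and it is dominant if and only if
$6g\geq (m-2)(m-3)$. For $(g,m)=(2,6)$ it is neither.
\item If $m\geq 5$ and $6g<(m-3)(m-4)$, then $\Phi$ is injective on a dense
Zariski open set.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement combines Propositions \ref{rank}, \ref{two} and
\ref{five}. The second one follows from the first by Proposition
\ref{codiff}, since
$$
\dim OG-\dim\cM=\frac 12(m-2)(m-3)-3g.
$$

For the third statement, let $U_0\subset\cM$ be the set of good spin curves
without nontrivial automorphisms. It is open and dense by Proposition
\ref{goodexist}. By condition (a) and Proposition \ref{codiff}, the map $\Phi$
is an immersion on $U_0$. Hence the closure $Y$ of $\Phi(U_0)$ has pure
dimension $3g-3+2m$. The preimage $U\subset U_0$ of the smooth locus of $Y$ is
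open and dense.

At a point of $U$, the image of the differential of $\Phi$ is the whole tangent
space to $Y$. By Proposition \ref{codiff}, $\cK$ is the conormal space to $Y$
there. So two points of $U$ with the same image have the same $\cK$, and they
coincide by Proposition \ref{variational}.
\end{proof}

Let $p\geq5$ be a prime. The group $\Gamma_1(p)$ is torsion-free, and its cusps
are regular. Its type is
$$
m=\frac{p-1}2,\qquad g=\frac{(p-5)(p-7)}{24}=\frac{(m-2)(m-3)}6.
$$

\begin{corollary}\label{hecke}
Let $p\geq5$ be a prime other than $13$.
\begin{enumerate}
\item For a general group of the same type as $\Gamma_1(p)$, the Wronskians of
the pairs of elements of a basis of $M_1$ form a basis of $S_4$. In particular,
this holds for arbitrarily small deformations of $\Gamma_1(p)$.
\item Suppose that $\Gamma_1(p)$ has no cusp forms of weight one. Then the
number of newforms $f$ of weight four for $\Gamma_1(p)$ with $L(f,2)=0$ equals
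the corank of the differential of $\Phi$ at $\Gamma_1(p)$. It is at most the
multiplicity of the ramification divisor of $\Phi$ at this point.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is a special case of Theorem \ref{main}. It shows that
$\det W$ is not identically zero on any component of $\cM^\circ$, so it defines
the ramification divisor.

For $1\leq a\leq m$, the first nonconstant term of the Eisenstein series $s_a$
of \cite{Borisov} is $q^a$. So these series form a basis of $M_1$ when $S_1=0$.
There are no oldforms of weight four and prime level. By
\cite[Theorem 6.5]{Borisov}, the image of $W$ is therefore spanned by the
newforms with $L(f,2)\neq0$. Now apply Proposition \ref{codiff}, and recall
that the determinant of a matrix of holomorphic functions vanishes at a point
to order at least the corank.
\end{proof}

\begin{remark}
For $p=13$ we have $S_1=0$ for degree reasons. Proposition \ref{two} and
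\cite{Borisov} then produce a newform of weight four and level $13$ with
vanishing central value, without any use of a root number. By Theorem
\ref{main}, $13$ is the only prime at which a relation among the Wronskians is
forced by the genus and the number of cusps.
\end{remark}

\end{document}
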